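\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Fc}{\mathcal{F}_{\rm c}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\hc}{\mathfrak{h}_{\rm c}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1:}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\title{A necessary and sufficient condition for Pauli-Fierz type Hamiltonians to have the free domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
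\maketitle

\begin{abstract}
We determine all locally square integrable coupling functions $G$ for which the Hamiltonian $(p+\Phi(G))^2+H_f$ has the same domain as $p^2+H_f$. The criterion is explicit and involves no smallness. It allows $G$ to be unbounded in the particle position, and it puts no positive power of the dispersion relation on $G$. For bounded $G$ with bounded divergence we also find the domain without any infrared condition, on arbitrary open sets and with singular external potentials. As a corollary, spinless non-relativistic QED with a form factor $\rho$ such that $\rho/\sqrt\omega\in L^2$ has the free domain if and only if $\rho/\omega\in L^2$.
\end{abstract}

\section{Introduction}

Non-relativistic charges coupled to a quantized radiation field are described by Hamiltonians of the form $(p+A)^2+H_f$. Here $H_f$ is the energy of bosons with dispersion relation $\omega$, and $A=\Phi(G)$ is a field operator whose coupling function $G(x)$ takes values in the one-boson space $\hh$. A self-adjoint realization is easily obtained from a quadratic form. To compute with it, one usually needs to know that its domain is that of the free Hamiltonian. At large coupling this does not follow from the Kato-Rellich theorem.

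Equality of the domains for all coupling constants was first proved by Hiroshima \cite{Hi00,Hi02} with functional integrals. Hasler and Herbst \cite{HH} gave an operator theoretic proof for general fields. They assume that $\omega^{-1/2}G$, $\omega G$, $\dv G$ and $\omega^{-1/2}\dv G$ are bounded $\hh$-valued functions. Ku{\ss}maul \cite{Ku} recently shortened the proof for the standard model, under the same conditions on the form factor. The strongest result known to us is due to Matte \cite{Ma}. He replaces $\omega G$ by $\omega^{1/2}G$ and admits general open sets and singular external potentials. If only $G$ and $\dv G$ are bounded, essential self-adjointness is known from Falconi \cite{Fa} and from \cite{Ma}, but the domain is not identified there.

We give a condition on $G$ which is both necessary and sufficient for the domains to agree (Theorem \ref{thm:main}). No assumption on $\omega^{s}G$ with $s>0$ is needed, $G$ and $\dv G$ may be unbounded, and the boundedness of $\omega^{-1/2}G$ cannot be dropped. A second result (Theorem \ref{thm:general}) removes the condition on $\omega^{1/2}G$ from the scalar Dirichlet case of Matte's theorem. It also identifies the domain when only $G$ and $\dv G$ are bounded.

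Section 2 contains the definitions and the theorems, and Section 3 the application to QED. The proofs are in Section 4, except for some standard facts which are verified in the Appendix. As in \cite{HH}, we compare graph norms by means of a double commutator. There, $H_f$ is commuted twice with $p+A$, which produces $\|\omega^{1/2}G\|^2$. We instead commute $(p+A)^2$ twice with $H_f^{1/2}$, and show that the result is controlled by $\|G\|$ and $\|\dv G\|$ alone (Lemma \ref{lem:comm}). Singularities in $x$ are handled by Kato's inequality together with an interpolation inequality for the gradient. This combination goes back to Leinfelder and Simader \cite{LS}; we use the pointwise interpolation inequality of Maz'ya and Shaposhnikova \cite{MS}. Sufficiency then follows by the method of continuity, and necessity by testing with product states.

\section{Model and Statement of Result}

Let $\hh=L^2(\mathcal M,dk)$ be separable, with $(\mathcal M,dk)$ a $\sigma$-finite measure space, and let $\omega:\mathcal M\to(0,\infty)$ be measurable. Let $\FF$ be the symmetric Fock space over $\hh$, with vacuum $\Omega$ and number operator $N$. Inner products are antilinear in the first argument, and those of $\hh$ and $\FF$ are written $\langle\cdot,\cdot\rangle$. For $\xi=(\xi_m)_{m\ge0}\in\FF$ and $K=(k_1,\dots,k_m)$, the field energy and the annihilation operator are given by
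\begin{align}
(H_f\xi)_m(K)&=E(K)\xi_m(K),\qquad E(K):=\omega(k_1)+\dots+\omega(k_m),\nonumber\\
(a(h)\xi)_m(K)&=\sqrt{m+1}\int\overline{h(k)}\,\xi_{m+1}(k,K)\,dk .\label{eq:a}
\end{align}
We set
\[
\phi(h):=2^{-1/2}(a(h)+a^*(h)),\qquad \Theta:=H_f^{1/2}.
\]
Let $\hc$ be the set of $h\in\hh$ which vanish on $\{\omega>L\}$ for some $L$, and let
\[
\Fc:=\bigcup_{L>0}\operatorname{Ran}\,1_{[0,L]}(N)\,1_{[0,L]}(H_f).
\]
This is a core for $H_f$. It is invariant under $\Theta$ and under $a(h)$ for every $h\in\hh$. The next two lemmas are known, and are proved in the Appendix.

\begin{lemma}\label{lem:fock}
Let $h\in\hh$ and $\xi\in\Fc$.
\begin{itemize}
\item[(a)] $\|\phi(h)\xi\|\le\sqrt2\,\|a(h)\xi\|+\|h\|\|\xi\|$.
\item[(b)] If $\kappa:=\|\omega^{-1/2}h\|<\infty$, then
\[
\|a(h)\xi\|\le\kappa\|\Theta\xi\|,\qquad
\|\phi(h)^2\xi\|\le2\kappa^2\|H_f\xi\|+2\|h\|^2\|\xi\| .
\]
\end{itemize}
\end{lemma}

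Let $\Lambda\subset\R^n$ be open, and put
\[
\HH:=L^2(\Lambda;\FF),\qquad \CC:=C_0^\infty(\Lambda)\otimes\Fc .
\]
Tensor products with $\Fc$ are algebraic. The inner product of $\HH$ is written $(\cdot,\cdot)$. If $\psi$ is a function of $x$ with values in a Hilbert space, then $|\psi|$ denotes the scalar function $x\mapsto\|\psi(x)\|$. Tuples carry the Euclidean norm.

A coupling function is an element $G=(G_1,\dots,G_n)$ of $L^2_{\rm loc}(\Lambda;\hh^n)$. We define $(\Phi(G_j)\psi)(x):=\phi(G_j(x))\psi(x)$, and $a(G_j)$ likewise, and write $A_j:=\Phi(G_j)$.

We also admit a classical vector potential $\alpha\in L^2_{\rm loc}(\Lambda;\R^n)$ and a potential $V=V_+-V_-$, where $0\le V_\pm\in L^1_{\rm loc}(\Lambda)$. We assume that for some $0\le\beta<1$ and $\gamma\ge0$,
\begin{equation}\label{eq:V}
\int V_-|u|^2dx\le\beta\|\nabla u\|^2+\gamma\|u\|^2,\qquad u\in C_0^\infty(\Lambda).
\end{equation}
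Let $p_j:=-i\partial_j$, $\pi_j:=p_j+\alpha_j$ and $\Pi_j:=\pi_j+A_j$. For $u,v\in C_0^\infty(\Lambda)$ and $\eta,\psi\in\CC$ define
\begin{align*}
\fs(v,u)&:=\sum_j(\pi_jv,\pi_ju)+\int V\bar vu\,dx,\\
\kk(\eta,\psi)&:=\sum_j(\Pi_j\eta,\Pi_j\psi)+\int V\langle\eta,\psi\rangle dx,\\
\qq(\eta,\psi)&:=\kk(\eta,\psi)+(\eta,H_f\psi).
\end{align*}

\begin{lemma}\label{lem:forms}
Let $\psi\in\CC$.
\begin{itemize}
\item[(a)] For $\epsilon>0$, the function $u_\epsilon:=(|\psi|^2+\epsilon^2)^{1/2}$ satisfies $u_\epsilon-\epsilon\in C_0^\infty(\Lambda)$ and $|\nabla u_\epsilon|\le|\Pi\psi|$ a.e.
\item[(b)] $\kk(\psi,\psi)\ge(1-\beta)\|\Pi\psi\|^2+\|V_+^{1/2}\psi\|^2-\gamma\|\psi\|^2$. The same bound holds for $\fs$, with $\pi$ in place of $\Pi$. The forms $\fs,\kk,\qq$ are closable.
\end{itemize}
\end{lemma}

Part (a) is a simple case of the pointwise diamagnetic inequality in \cite{Ma}.

\begin{definition}
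We denote by $S$, $K_A$ and $T_A$ the self-adjoint operators associated with the closures of $\fs$, $\kk$ and $\qq$, respectively.
\end{definition}

We speak of the \emph{standard case} if $\Lambda=\R^n$, $\alpha=0$ and $V=0$. Then $S=p^2$, and under the hypotheses of \cite{HH} our $T_A$ is the operator studied there. We write $H_0:=p^2+H_f$. This operator is self-adjoint on $D(p^2)\cap D(H_f)$ and has $\CC$ as a core. In general, $S+H_f$ is self-adjoint on $D(S\otimes1)\cap D(H_f)$ and has the core
\[
\CC_S:=D(S)\otimes\Fc .
\]

\begin{definition}
We say that $G$ has the divergence $F\in L^2_{\rm loc}(\Lambda;\hh)$ if
\[
\sum_j\int(\partial_jv)\,G_j\,dx=-\int vF\,dx,\qquad v\in C_0^\infty(\Lambda).
\]
We put $g:=|G|$ and, if $F$ exists, $w:=|G|^2+|F|$.
\end{definition}

\noindent{\bf Hypothesis ($\boldsymbol G$).} The function $G\in L^2_{\rm loc}(\R^n;\hh^n)$ has a divergence $F\in L^2_{\rm loc}(\R^n;\hh)$, and there is a constant $c<\infty$ such that:
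\begin{itemize}
\item[(G1)] $\|\omega^{-1/2}G(x)\|\le c$ for a.e.\ $x$.
\item[(G2)] $\|wu\|\le c\,\|(1-\Delta)u\|$ for all $u\in H^2(\R^n)$.
\item[(G3)] For all $h\in\hc$ and all cubes $Q$ of side length $r\le1$,
\[
\int_Q|\langle h,F(x)\rangle|^2dx\le c\,r^{n-2}\|\omega^{1/2}h\|^2 .
\]
\end{itemize}

\begin{theorem}\label{thm:main}
In the standard case, the following are equivalent for every $G\in L^2_{\rm loc}(\R^n;\hh^n)$.
\begin{itemize}
\item[(i)] Hypothesis ($G$) holds.
\item[(ii)] $D(T_A)=D(p^2+H_f)$.
\item[(iii)] $D(T_A)\supset D(p^2+H_f)$.
\end{itemize}
If they hold, then $T_A$ and $p^2+H_f$ have the same operator cores.
\end{theorem}

\noindent{\bf Remark.} Hypothesis ($G$) is unchanged if $G$ is multiplied by a nonzero constant. It holds whenever $G$, $F$, $\omega^{-1/2}G$ and $\omega^{-1/2}F$ are bounded, and so under the assumptions of \cite{HH} or \cite{Ma}. For $n\le3$, the Sobolev embedding shows that (G2) means that $w$ is uniformly locally in $L^2$. Thus for $n\le3$ and $\dv G=0$ the domains agree if and only if $\omega^{-1/2}G$ is bounded and $|G|$ is uniformly locally in $L^4$.

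\medskip
\noindent{\bf Remark.} Scaling critical singularities of any strength are covered. Let $n\ge5$, $\hh=L^2(\R^d)$, $\omega(k)=|k|$, and let $h\ne0$ with $h,\omega^{-1/2}h\in\hh$. Put
\[
[G(x)](k):=|x|^{d-2}h(|x|^2k)\,(x_2,-x_1,0,\dots,0).
\]
Then $\dv G=0$, $\|\omega^{-1/2}G(x)\|\le\|\omega^{-1/2}h\|$ and $w(x)\le\|h\|^2|x|^{-2}$. Hypothesis ($G$) holds by Rellich's inequality. Since $w$ is homogeneous of degree $-2$, it is not infinitesimally $\Delta$-bounded.

\medskip
For bounded coupling functions we can treat general $\Lambda$, $\alpha$ and $V$, and we can describe the domain even if (G1) fails.

\begin{theorem}\label{thm:general}
Let $\Lambda$, $\alpha$, $V$ be as above. Suppose that $G\in L^\infty(\Lambda;\hh^n)$ has a divergence $F\in L^\infty(\Lambda;\hh)$.
\begin{itemize}
\item[(a)] $D(T_A)=D(K_A)\cap D(H_f)$ and $T_A=K_A+H_f$. The space $\CC_S$ is a core for $T_A$.
\item[(b)] If also $\omega^{-1/2}G_j,\ \omega^{-1/2}F\in L^\infty(\Lambda;\hh)$ for all $j$, then $D(T_A)=D(S+H_f)$, and the two operators have the same cores.
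\end{itemize}
\end{theorem}

\section{Applications}

Consider $\nu$ spinless particles with positions $x_j\in\R^3$, masses $m_j>0$ and charges $e_j\in\R$, not all zero. Let $\hh=L^2(\R^3\times\{1,2\})$ and $\omega(k)=(m_{\rm ph}^2+k^2)^{1/2}$ with $m_{\rm ph}\ge0$. Choose measurable orthonormal polarization vectors $\varepsilon(1,k),\varepsilon(2,k)$ orthogonal to $k$. The vector potential at $y\in\R^3$ has the components
\[
\mathbf A_a(y):=\phi\Big(\frac{\rho(k)}{\sqrt{\omega(k)}}\,e^{-ik\cdot y}\varepsilon_a(\lambda,k)\Big),\qquad a=1,2,3 .
\]
This definition requires $\rho/\sqrt\omega\in L^2(\R^3)$, and we assume nothing else about $\rho$. Let $U:\R^{3\nu}\to\R$ be bounded relative to $-\sum_j\Delta_j/2m_j$ with relative bound less than one. Any finite sum of Coulomb potentials qualifies.

\begin{corollary}\label{cor:qed}
The operator
\begin{equation}\label{eq:pf}
\sum_{j=1}^\nu\frac1{2m_j}\big(-i\nabla_j-e_j\mathbf A(x_j)\big)^2+H_f+U
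\end{equation}
is bounded below and essentially self-adjoint on $\CC$. Its closure has the domain $D(K_A)\cap D(H_f)$, where $K_A$ is the form realization of the sum over $j$. This domain equals $D(p^2+H_f)$ if and only if $\rho/\omega\in L^2(\R^3)$.
\end{corollary}

On $\CC$ the squares in \eqref{eq:pf} are understood to be multiplied out, using $\dv\mathbf A=0$; see \eqref{eq:expand}.

\begin{proof}
In the variables $\sqrt{2m_j}\,x_j$ the operator is $T_A+U$, in the standard case with $n=3\nu$. With $c_0:=\sum_je_j^2/m_j>0$ we have
\[
\|G(x)\|^2=c_0\|\rho/\sqrt\omega\|^2,\qquad\|\omega^{-1/2}G(x)\|^2=c_0\|\rho/\omega\|^2 .
\]
Transversality gives $\sum_l\partial_l\langle h,G_l\rangle=0$ for $h\in\hc$, so $\dv G=0$. For $U=0$ the statements on the domain now follow from Theorems \ref{thm:main} and \ref{thm:general}(a). By \eqref{eq:expandS} below, $u\mapsto T_A(u\otimes\xi)$ is continuous on $H^2(\R^n)$ for each $\xi\in\Fc$. Since $\CC_S$ is a core for $T_A$, so is $\CC$. Finally, Lemma \ref{lem:kato} gives
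\[
\|U\psi\|\le\|U(\lambda-\Delta)^{-1}\|\,\|(T_A+\lambda)\psi\|,\qquad\psi\in\CC .
\]
The first factor is less than one for large $\lambda$, and the Kato-Rellich theorem applies.
\end{proof}

For example, let $\rho(k)=(1+|k|)^{-s}$. Equality with the free domain follows from \cite{HH} for $s>2$ and from \cite{Ma} for $s>3/2$. Corollary \ref{cor:qed} gives it for $s>1$, which is the whole range in which $\mathbf A$ is defined. This gain concerns spinless particles. A Zeeman term can be added as in \cite{HH}, but the magnetic field operator is itself defined only if $|k|\rho/\sqrt\omega\in L^2$.

\section{Proofs}

For an operator $B$ which maps $\Fc$ into itself we write
\[
B':=[B,\Theta],\qquad B'':=[B',\Theta]=B\Theta^2-2\Theta B\Theta+\Theta^2B .
\]
The point of the next lemma is that only the unweighted norm of $h$ appears.

\begin{lemma}\label{lem:pull}
Let $h\in\hh$, $a=a(h)$ and $\xi\in\Fc$. Then
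\begin{gather*}
\|a'\xi\|\le\|h\|\|\Theta\xi\|,\qquad\|a''\xi\|\le\|h\|\|H_f\xi\|,\\
\big\|\big((a^2)''-2aa''\big)\xi\big\|\le3\|h\|^2\|H_f\xi\| .
\end{gather*}
\end{lemma}

\begin{proof}
Write $E=E(K)$. The vectors $a'\xi$ and $a''\xi$ are given by \eqref{eq:a} with the additional factor $\sqrt{E+\omega(k)}-\sqrt E$, respectively its square, under the integral. This factor lies between $0$ and $\omega(k)^{1/2}$. The Cauchy-Schwarz inequality and the symmetry of $\xi_m$ give
\begin{align*}
\|a'\xi\|^2&\le\|h\|^2\sum_m\int\sum_{i=1}^m\omega(k_i)\,|\xi_m(K)|^2dK,\\
\|a''\xi\|^2&\le\|h\|^2\sum_m\int\sum_{i=1}^m\omega(k_i)^2\,|\xi_m(K)|^2dK .
\end{align*}
Since $\sum_i\omega(k_i)^2\le E(K)^2$, the first two bounds follow.

For the third, let $\omega_1=\omega(k)$, $\omega_2=\omega(\tilde k)$, $\sigma=\sqrt{E+\omega_1+\omega_2}$, and
\[
d:=\sigma-\sqrt E,\qquad d_1:=\sigma-\sqrt{E+\omega_2},\qquad d_2:=\sigma-\sqrt{E+\omega_1}.
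\]
After symmetrizing in $k,\tilde k$, the $m$-th component of $((a^2)''-2aa'')\xi$ is
\[
\sqrt{(m+1)(m+2)}\iint\overline{h(k)h(\tilde k)}\,(d^2-d_1^2-d_2^2)\,\xi_{m+2}(k,\tilde k,K)\,dk\,d\tilde k .
\]
Suppose $\omega_2\le\omega_1$. Then $0\le d-d_1\le\sqrt{\omega_2}$ and $d+d_1\le3\sqrt{\omega_1}$, and also $d_2^2\le\omega_2\le\sqrt{\omega_1\omega_2}$. Thus both $d^2-d_1^2$ and $d_2^2$ lie in $[0,3\sqrt{\omega_1\omega_2}]$, and
\[
|d^2-d_1^2-d_2^2|\le3\sqrt{\omega_1\omega_2}.
\]
By symmetry this holds for all $\omega_1,\omega_2$. Now use the Cauchy-Schwarz inequality and $\sum_{i\ne j}\omega(k_i)\omega(k_j)\le E(K)^2$.
\end{proof}

\begin{lemma}\label{lem:comm}
Suppose that $G$ has a divergence $F$, that $w\in L^2_{\rm loc}(\Lambda)$, and that $\alpha=0$ or $g$ is bounded. Then for all $\psi\in\CC$,
\begin{equation}\label{eq:comm}
\big|\re\kk(H_f\psi,\psi)-\kk(\Theta\psi,\Theta\psi)\big|\le3\big(\|g\,\Pi\psi\|+\|w\psi\|\big)\|H_f\psi\| .
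\end{equation}
\end{lemma}

\begin{proof}
Let $b_j:=2^{-1/2}a(G_j)$ for $1\le j\le n$, and $b_0:=2^{-1/2}a(F)$. Sums over $j$ run from $1$ to $n$. We insert $\Pi_j=\pi_j+b_j+b_j^*$ into $\kk$. The canonical commutation relations and Lemma \ref{lem:leibniz} in the Appendix give
\[
\kk(\eta,\psi)=\ft_0(\eta,\psi)+\ft_1(\eta,\psi)+\overline{\ft_1(\psi,\eta)}+2\ft_2(\eta,\psi),
\]
where
\begin{align*}
\ft_0(\eta,\psi)&=\sum_j(\pi_j\eta,\pi_j\psi)+\int(V+\tfrac12g^2)\langle\eta,\psi\rangle dx,\\
\ft_1(\eta,\psi)&=\sum_j\big\{2(\pi_j\eta,b_j\psi)+(\eta,b_j^2\psi)\big\}+i(\eta,b_0\psi),\\
\ft_2(\eta,\psi)&=\sum_j(b_j\eta,b_j\psi).
\end{align*}
Fix $\psi$. For a sesquilinear form $\ft$ on $\CC$ let
\[
\delta\ft:=\re\big\{\ft(\Theta^2\psi,\psi)-2\ft(\Theta\psi,\Theta\psi)+\ft(\psi,\Theta^2\psi)\big\}.
\]
Clearly $\delta\ft_0=0$. The quantity to be estimated is therefore $\frac12\delta\kk=\delta\ft_1+\delta\ft_2$. With $R_j:=(b_j^2)''-2b_jb_j''$ we have
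\[
\delta\ft_1=\re\Big\{\sum_j\big[2((\pi_j+b_j^*)\psi,b_j''\psi)+(\psi,R_j\psi)\big]+i(\psi,b_0''\psi)\Big\}.
\]
From $b_j\Theta^2=b_j''+2\Theta b_j\Theta-\Theta^2b_j$ we obtain
\begin{align*}
\delta\ft_2&=2\sum_j\big\{\re(b_j\psi,b_j\Theta^2\psi)-\|b_j\Theta\psi\|^2\big\}\\
&=2\sum_j\big\{\re(b_j\psi,b_j''\psi)-\|b_j'\psi\|^2\big\}.
\end{align*}
Adding the two expressions,
\[
\tfrac12\delta\kk=\re\Big\{\sum_j\big[2(\Pi_j\psi,b_j''\psi)+(\psi,R_j\psi)-2\|b_j'\psi\|^2\big]+i(\psi,b_0''\psi)\Big\}.
\]
Apply Lemma \ref{lem:pull} at each $x$, and use $|\Theta\psi|^2\le|\psi||H_f\psi|$. This gives
\[
\tfrac12|\delta\kk|\le\int\Big(\sqrt2\,g|\Pi\psi|+\tfrac32g^2|\psi|+g^2|\psi|+|F||\psi|\Big)|H_f\psi|\,dx,
\]
which implies \eqref{eq:comm}.
\end{proof}

Suppose that $\kk\ge0$ and that $\psi\in\CC\cap D(T_A)$. Then
\[
\re(H_f\psi,(T_A+1)\psi)\ge\re\kk(H_f\psi,\psi)+\|H_f\psi\|^2,
\]
and so \eqref{eq:comm} yields
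\begin{equation}\label{eq:Hf}
\|H_f\psi\|\le\|(T_A+1)\psi\|+3\|g\,\Pi\psi\|+3\|w\psi\| .
\end{equation}

Lemmas \ref{lem:kato}--\ref{lem:nec} concern the standard case. If $G$ has a divergence and $w\in L^2_{\rm loc}$, then Lemma \ref{lem:leibniz} shows that $\CC\subset D(T_A)$ and
\begin{equation}\label{eq:expand}
T_A\psi=\big(H_0+2A\cdot p-i\Phi(F)+A^2\big)\psi,\qquad\psi\in\CC .
\end{equation}
The next lemma is a version of Kato's inequality \cite{Ka}. For quantized fields compare \cite{Hi02,Ma}.

\begin{lemma}\label{lem:kato}
Suppose that $G$ has a divergence and $w\in L^2_{\rm loc}$. Then for $\psi\in\CC$ and $\lambda>0$,
\[
|\psi|\le(\lambda-\Delta)^{-1}|(T_A+\lambda)\psi|\quad\text{a.e.}
\]
\end{lemma}

\begin{proof}
Since $\langle\psi,\Phi(F)\psi\rangle$ is real, \eqref{eq:expand} gives the pointwise identity
\[
\re\langle\psi,T_A\psi\rangle=-\tfrac12\Delta|\psi|^2+|\Pi\psi|^2+|\Theta\psi|^2 .
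\]
Let $u_\epsilon$ be as in Lemma \ref{lem:forms}(a). Then
\[
-u_\epsilon\Delta u_\epsilon=-\tfrac12\Delta|\psi|^2+|\nabla u_\epsilon|^2\le\re\langle\psi,T_A\psi\rangle .
\]
Add $\lambda u_\epsilon(u_\epsilon-\epsilon)\le\lambda|\psi|^2$ and divide by $u_\epsilon\ge|\psi|$. The result is
\[
(\lambda-\Delta)(u_\epsilon-\epsilon)\le|(T_A+\lambda)\psi| .
\]
Apply the positivity preserving operator $(\lambda-\Delta)^{-1}$ and let $\epsilon\downarrow0$.
\end{proof}

For $\psi\in\CC$ we abbreviate
\[
X:=\|(H_0+1)\psi\|,\qquad Z:=\|(H_f+1)\psi\| .
\]
Each of $Z$, $\|p^2\psi\|$ and $\|(1-\Delta)\psi\|$ is at most $X$. Let $\tau_t(x)=(4\pi t)^{-n/2}e^{-x^2/4t}$ be the heat kernel. For all $\lambda>0$,
\begin{equation}\label{eq:heat}
\psi=\int_0^\infty e^{-\lambda t}\,\tau_t*(\lambda+p^2)\psi\,dt .
\end{equation}
In Lemmas \ref{lem:weights}--\ref{lem:apriori}, $C$ denotes constants which depend only on $n$ and $c$.

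\begin{lemma}\label{lem:weights}
Assume (G1) and $\|g^2(1-\Delta)^{-1}\|\le c$. Let $\psi\in\CC$, and let $0\le u\in L^2(\R^n)$ satisfy $|\psi|\le(1-\Delta)^{-1}u$. Then
\begin{align}
\|g\,\Pi\psi\|&\le C\big(\|u\|+\sqrt{X\|u\|}\big),\label{eq:w1}\\
\|A\cdot p\,\psi\|+\|A^2\psi\|&\le C\big(\sqrt{XZ}+\|u\|+\sqrt{X\|u\|}\big).\label{eq:w2}
\end{align}
In particular, $A\cdot p$ and $A^2$ are $H_0$-bounded on $\CC$.
\end{lemma}

\begin{proof}
The assumptions give at once
\begin{equation}\label{eq:w3}
\|g^2\psi\|\le c\|u\|,\qquad\|g\Theta\psi\|^2=(g^2\psi,H_f\psi)\le cX\|u\| .
\end{equation}
For $v\ge0$ let $Mv:=\sup_{t>0}\tau_t*v$. It is dominated by the Hardy-Littlewood maximal function, so $\|Mv\|\le C\|v\|$; see \cite[Chapters I and III]{St}. Since $|\nabla\tau_t|\le Ct^{-1/2}\tau_{2t}$, formula \eqref{eq:heat} shows that
\[
|p\psi|\le C\big(\lambda^{1/2}M|\psi|+\lambda^{-1/2}M|p^2\psi|\big)
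\]
at every point and for every $\lambda>0$. Optimizing in $\lambda$ we get
\[
|p\psi|^2\le C\,(M|\psi|)\,(M|p^2\psi|),
\]
a vector valued form of the inequality in \cite{MS}. Since $(1-\Delta)^{-1}$ is convolution with a positive kernel, $M|\psi|\le(1-\Delta)^{-1}Mu$. Therefore
\begin{equation}\label{eq:w4}
\|g\,p\psi\|^2\le C\|g^2(1-\Delta)^{-1}Mu\|\,\big\|M|p^2\psi|\big\|\le CX\|u\| .
\end{equation}
By Lemma \ref{lem:fock} and (G1),
\begin{align*}
g|\Pi\psi|&\le g|p\psi|+\sqrt2\,c\,g|\Theta\psi|+g^2|\psi|,\\
|A\cdot p\,\psi|&\le\sqrt2\,c\,|\Theta p\psi|+g|p\psi|,\\
|A^2\psi|&\le2c^2|H_f\psi|+2g^2|\psi| .
\end{align*}
Moreover $\|\Theta p\psi\|^2=(p^2\psi,H_f\psi)\le XZ$ and $\|H_f\psi\|\le\sqrt{XZ}$. Together with \eqref{eq:w3} and \eqref{eq:w4}, this proves \eqref{eq:w1} and \eqref{eq:w2}. For the last claim take $u=|(1-\Delta)\psi|$.
\end{proof}

The following estimate is a Fock space analogue of Maz'ya's multiplicative inequalities for measures with a growth condition on balls \cite[Section 1.4]{Mz}.

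\begin{lemma}\label{lem:div}
Let $F\in L^2_{\rm loc}(\R^n;\hh)$ satisfy (G3). Then for $\psi\in\CC$ and $0<\epsilon\le1$,
\[
\|\Phi(F)\psi\|\le C\big(\epsilon X+\epsilon^{-1}Z+\big\||F|\psi\big\|\big).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:fock}(a) it is enough to estimate $a(F)\psi$.

\step{1} For $\lambda\ge1$ and $\psi\in\CC$,
\begin{equation}\label{eq:d1}
\|a(F)\psi\|\le C\lambda^{-1/2}\|\Theta(\lambda+p^2)\psi\| .
\end{equation}

Let $\xi\in\Fc$. Apply (G3) to $h=\xi_{m+1}(\cdot,K)$, multiply by $m+1$, integrate over $K$ and sum over $m$. For cubes of side $r\le1$ this gives
\[
\int_Q\|a(F(x))\xi\|^2dx\le c\,r^{n-2}\|\Theta\xi\|^2 .
\]
Tile $\R^n$ by cubes of side $r=\min(1,\sqrt t)$. For each of them and every $y$ we have $\sup_Q\tau_t(\cdot-y)\le C\inf_Q\tau_{2t}(\cdot-y)$. Hence $\sum_Q\sup_Q\tau_t(\cdot-y)\le Cr^{-n}$, and
\[
\int\tau_t(x-y)\|a(F(x))\xi\|^2dx\le C(1+t^{-1})\|\Theta\xi\|^2 .
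\]
For $\eta\in\CC$, Jensen's inequality now yields
\[
\|a(F)(\tau_t*\eta)\|^2\le\iint\tau_t(x-y)\|a(F(x))\eta(y)\|^2dx\,dy\le C(1+t^{-1})\|\Theta\eta\|^2 .
\]
Take $\eta=(\lambda+p^2)\psi$ and use \eqref{eq:heat}. Since $\int_0^\infty e^{-\lambda t}(1+t^{-1/2})dt\le C\lambda^{-1/2}$, we obtain \eqref{eq:d1}.

\step{2} Summation over the field energy.

For $l\ge0$ let $P_l:=1_{[4^l,4^{l+1})}(H_f+1)$, and let $P_{-1}:=0$. The vectors $\psi_l:=P_l\psi$ lie in $\CC$, and only finitely many are nonzero. By \eqref{eq:d1} with $\lambda=4^l\epsilon^{-2}$,
\begin{equation}\label{eq:d2}
\|a(F)\psi_l\|\le C\big(\epsilon\|p^2\psi_l\|+\epsilon^{-1}\|(H_f+1)\psi_l\|\big).
\end{equation}
Annihilation lowers the field energy. Hence $a(F)\psi=\eta_1+\eta_2$, where
\[
\eta_1:=\sum_{l\ge0}(P_l+P_{l-1})a(F)\psi_l,\qquad\eta_2:=\sum_{l\ge2}(P_0+\dots+P_{l-2})a(F)\psi_l .
\]
By orthogonality and \eqref{eq:d2},
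\[
\|\eta_1\|^2\le2\sum_l\|a(F)\psi_l\|^2\le C(\epsilon X+\epsilon^{-1}Z)^2 .
\]
In the $l$-th term of $\eta_2$, the integral \eqref{eq:a} involves only those $k$ with $4^{l-1}<\omega(k)<4^{l+1}$. In this term we may therefore replace $F$ by $F_l:=1_{\{4^{l-1}<\omega<4^{l+1}\}}F$. Lemma \ref{lem:fock}(b) gives $|a(F_l)\psi_l|\le4|F_l||\psi_l|$. As $\sum_l|F_l|^2\le2|F|^2$ and $\sum_l|\psi_l|^2=|\psi|^2$, we conclude that $|\eta_2|\le4\sqrt2\,|F||\psi|$.
\end{proof}

\begin{lemma}\label{lem:apriori}
Let Hypothesis ($G$) hold. Then for all $\psi\in\CC$,
\[
\|(H_0+1)\psi\|\le C\|(T_A+1)\psi\| .
\]
\end{lemma}

\begin{proof}
Put $u:=|(T_A+1)\psi|$ and $Y:=\|u\|$. We have $\|\psi\|\le Y$. By Lemma \ref{lem:kato}, $|\psi|\le(1-\Delta)^{-1}u$. Thus $\|w\psi\|\le cY$ by (G2), and Lemma \ref{lem:weights} applies with this $u$. From \eqref{eq:Hf} and \eqref{eq:w1},
\begin{equation}\label{eq:Z}
Z\le C\big(Y+\sqrt{XY}\big).
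\end{equation}
Next we use \eqref{eq:expand}, \eqref{eq:w2}, Lemma \ref{lem:div} and $\sqrt{XZ}\le\epsilon X+\epsilon^{-1}Z$. They give
\begin{align*}
X&\le Y+2\|A\cdot p\,\psi\|+\|A^2\psi\|+\|\Phi(F)\psi\|\\
&\le C\big(Y+\sqrt{XY}+\epsilon X+\epsilon^{-1}Z\big).
\end{align*}
Fix $\epsilon$ with $C\epsilon\le1/2$ and insert \eqref{eq:Z}. Then $X\le C(Y+\sqrt{XY})$, and hence $X\le CY$.
\end{proof}

\begin{lemma}\label{lem:nec}
Let $G\in L^2_{\rm loc}(\R^n;\hh^n)$. If $D(H_0)\subset D(T_A)$, then Hypothesis ($G$) holds.
\end{lemma}

\begin{proof}
By the closed graph theorem, $T_A(H_0+1)^{-1}$ is bounded. In this proof $C$ depends only on its norm and on $n$. For $\eta,\psi\in\CC$,
\begin{equation}\label{eq:n1}
|\qq(\eta,\psi)-(\eta,H_0\psi)|\le C\|\eta\|\|(H_0+1)\psi\| .
\end{equation}
If $\eta$ and $\psi$ both contain exactly $m$ bosons, then
\begin{equation}\label{eq:n2}
\qq(\eta,\psi)-(\eta,H_0\psi)=\sum_j(a(G_j)\eta,a(G_j)\psi)+\tfrac12(g\eta,g\psi).
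\end{equation}
For a unit vector $h\in\hc$ and any $f\in\hh$ we have
\begin{equation}\label{eq:n3}
\begin{split}
\|a(f)h^{\otimes m}\|^2&=m|\langle h,f\rangle|^2,\\
\|H_fh^{\otimes m}\|^2&=m(m-1)\langle h,\omega h\rangle^2+m\|\omega h\|^2 .
\end{split}
\end{equation}
Below, $u$ and $v$ belong to $C_0^\infty(\R^n)$.

\step{1} $g^2(1-\Delta)^{-1}$ is bounded, and (G1) holds.

Take $\eta=v\otimes\Omega$ and $\psi=u\otimes\Omega$ in \eqref{eq:n1} and \eqref{eq:n2}. Since $v$ is arbitrary, $\|g^2u\|\le C\|(1-\Delta)u\|$. This extends to $u\in H^2$ by Fatou's lemma.

Now take $\eta=\psi=u\otimes h^{\otimes m}$, divide by $m$, and let $m\to\infty$. By \eqref{eq:n3},
\[
\int|\langle h,G_j(x)\rangle|^2|u(x)|^2dx\le C\langle h,\omega h\rangle\|u\|^2 .
\]
So for each $h\in\hc$ we have $|\langle h,G_j(x)\rangle|\le C\|\omega^{1/2}h\|$ a.e. The space $\hc$ has a countable subset which is dense in $D(\omega^{1/2})$ for the graph norm. Hence, outside one null set of $x$, the bound holds for all $h\in D(\omega^{1/2})$. Choosing $h=\omega^{-1}1_{\{\omega>1/L\}}G_j(x)$ and letting $L\to\infty$ gives (G1).

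\step{2} $G$ has a divergence $F\in L^2_{\rm loc}(\R^n;\hh)$.

Let $B$ be an open ball and let $u=1$ on $B$. Let $\zeta\in L^2(\R^n;\hh)$ be the one-boson component of $T_A(u\otimes\Omega)$. For real $v\in C_0^\infty(B)$ and $h\in\hc$,
\[
\int v\langle h,\zeta\rangle dx=\qq(v\otimes h,u\otimes\Omega)=\frac i{\sqrt2}\sum_j\int(\partial_jv)\langle h,G_j\rangle dx .
\]
Thus $\dv G=i\sqrt2\,\zeta$ on $B$. Since $B$ is arbitrary, the claim follows.

\step{3} (G2) and (G3) hold.

By Steps 1 and 2 we may use \eqref{eq:expand} and the last claim of Lemma \ref{lem:weights}. They show that
\begin{equation}\label{eq:n4}
\|\Phi(F)\psi\|\le C\|(H_0+1)\psi\|,\qquad\psi\in\CC .
\end{equation}
For $\psi=u\otimes\Omega$ this reads $\||F|u\|\le C\|(1-\Delta)u\|$, which again extends to $H^2$. With Step 1 we obtain (G2).

Let $Q$ be a cube of side $r\le1$. By scaling and translating a fixed test function we find $u$ with $u=1$ on $Q$, $\|u\|^2\le Cr^n$ and $\|(1-\Delta)u\|^2\le Cr^{n-4}$. In particular $\int_Q|F|^2\le Cr^{n-4}$. It suffices to prove (G3) separately for $h$ supported in $\{\omega>r^{-2}\}$ and for $h$ supported in $\{\omega\le r^{-2}\}$. In the first case it follows from $\|h\|^2\le r^2\|\omega^{1/2}h\|^2$.

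In the second case let $\|h\|=1$ and $\mu:=\langle h,\omega h\rangle\in(0,r^{-2}]$. Choose an integer $m\ge1$ with $r^{-2}\le m\mu\le2r^{-2}$. Since $\|\omega h\|^2\le r^{-2}\mu$, \eqref{eq:n3} gives $\|H_fh^{\otimes m}\|^2\le6r^{-4}$. For $\psi=u\otimes h^{\otimes m}$ the vectors $a(F)\psi$ and $a^*(F)\psi$ are orthogonal. So \eqref{eq:n3} and \eqref{eq:n4} imply
\[
m\int_Q|\langle h,F(x)\rangle|^2dx\le2\|\Phi(F)\psi\|^2\le Cr^{n-4}.
\]
As $m^{-1}\le r^2\mu$, this is (G3).
\end{proof}

We pass from estimates to domains by the classical method of continuity, in the following form.

\begin{lemma}\label{lem:cont}
Let $L\ge0$ be self-adjoint in $\HH$ with core $\mathcal D$, and let $W_1,W_2$ be $L$-bounded operators on $\mathcal D$. Suppose that for some $C$,
\[
\|(L+1)\psi\|\le C\|(L+eW_1+e^2W_2+1)\psi\|,\qquad\psi\in\mathcal D,\ e\in[0,1].
\]
If $T\ge0$ is a self-adjoint extension of $L+W_1+W_2$, then $T$ and $L$ have the same domain and the same cores.
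\end{lemma}

\begin{proof}
Give $D(L)$ the norm $\|(L+1)\cdot\|$. Then $L+eW_1+e^2W_2+1$ extends to a bounded operator $B_e:D(L)\to\HH$, which is Lipschitz in $e\in[0,1]$. The operator $B_0$ is invertible. If $B_e$ is invertible, then $\|B_e^{-1}\|\le C$, and a Neumann series gives invertibility within a distance from $e$ which does not depend on $e$. Hence $B_1$ is invertible. Since $T$ is closed, $B_1\subset T+1$. As $B_1$ is onto and $T+1$ is injective, the two are equal. Thus $D(T)=D(L)$, with equivalent graph norms.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm:main}.}
Clearly (ii) implies (iii), and (iii) implies (i) by Lemma \ref{lem:nec}. Assume (i). Let $L=H_0$, $\mathcal D=\CC$, $W_1=2A\cdot p-i\Phi(F)$ and $W_2=A^2$. The operators $W_1,W_2$ are $H_0$-bounded by Lemma \ref{lem:weights}, Lemma \ref{lem:div} and (G2). For $e\in[0,1]$ the function $eG$ satisfies Hypothesis ($G$) with the same constant $c$. So Lemma \ref{lem:apriori} and \eqref{eq:expand} give the uniform estimate required in Lemma \ref{lem:cont}. That lemma, with $T=T_A$, proves (ii) and the statement about cores. \qed

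\bigskip
\noindent{\it Proof of Theorem \ref{thm:general}.}
After adding $\gamma$ to $V$ we may assume, by Lemma \ref{lem:forms}(b), that
\begin{equation}\label{eq:coerc}
\kk(\psi,\psi)\ge(1-\beta)\|\Pi\psi\|^2,\qquad\fs(u,u)\ge(1-\beta)\|\pi u\|^2 .
\end{equation}
We keep the same symbols for the closures of the forms and of $\pi_j$.

\step{1} We have $\CC_S\subset D(K_A)\cap D(T_A)$. For $\psi\in\CC_S$,
\begin{gather}
K_A\psi=\big(S+2A\cdot\pi-i\Phi(F)+A^2\big)\psi,\qquad T_A\psi=K_A\psi+H_f\psi,\label{eq:expandS}\\
\|(H_f+1)\psi\|\le C_0\|(T_A+1)\psi\|,\label{eq:HfS}
\end{gather}
where $C_0$ depends only on $\beta$ and on an upper bound for $w$. In particular, $C_0$ does not depend on $\omega$.

\medskip
Write $\psi$ as a finite sum $\sum_iu_i\otimes\xi_i$, and approximate each $u_i$ by test functions in the form norm of $S$. By Lemma \ref{lem:forms}(b) this norm controls $\|\pi u\|$ and $\|V_+^{1/2}u\|$. Since $w$ is bounded, $A_j$, $A_j^2$ and $\Phi(F)$ are bounded on each subspace of bounded boson number. Hence the approximants, and their images under $\Theta$ and $H_f$, converge in the form norms of $\kk$ and $\qq$. It follows that \eqref{eq:comm}, \eqref{eq:coerc} and Lemma \ref{lem:leibniz} (with $\eta\in\CC$) remain true for $\psi\in\CC_S$. The last of these gives
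\[
\kk(\eta,\psi)=\big(\eta,(S+2A\cdot\pi-i\Phi(F)+A^2)\psi\big),\qquad\eta\in\CC .
\]
As $\CC$ is a form core for $\kk$ and $\qq$, this proves \eqref{eq:expandS}. The derivation of \eqref{eq:Hf} now applies to $\psi$. By \eqref{eq:coerc},
\[
\|\psi\|^2+(1-\beta)\|\Pi\psi\|^2\le(\psi,(T_A+1)\psi)\le\|(T_A+1)\psi\|^2,
\]
and \eqref{eq:HfS} follows from \eqref{eq:Hf}.

\step{2} Proof of (b).

Let $W_1=2A\cdot\pi-i\Phi(F)$ and $W_2=A^2$ on $\CC_S$. By \eqref{eq:coerc},
\[
(1-\beta)\|(H_f+1)^{1/2}\pi\psi\|^2\le(S\psi,(H_f+1)\psi).
\]
With $Z=\|(H_f+1)\psi\|$, Lemma \ref{lem:fock} therefore gives
\[
\|W_1\psi\|+\|W_2\psi\|\le C\big(Z+\sqrt{\|S\psi\|Z}\big)\le\tfrac12\|S\psi\|+C'Z .
\]
So $W_1$ and $W_2$ are $(S+H_f)$-bounded. For $e\in[0,1]$, \eqref{eq:expandS} applied to $eG$ yields
\[
\tfrac12\|S\psi\|\le\|(T_{eA}+1)\psi\|+(C'+1)Z,
\]
and $Z\le C_0\|(T_{eA}+1)\psi\|$ by \eqref{eq:HfS}. Now apply Lemma \ref{lem:cont} with $L=S+H_f$ and $\mathcal D=\CC_S$.

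\step{3} Proof of (a).

We compare with an operator which has a larger field energy. A comparison of this kind was used for essential self-adjointness in \cite{KMS,Ma}. Replace $\omega$ by $\omega+\mu$, where $0<\mu\le1$. This turns $H_f$ into $H_f+\mu N$, and leaves $\CC_S$, $K_A$ and $C_0$ unchanged. Part (b) applies to the new operator, so $\CC_S$ is a core for it. Given $\eta\in\HH$, we can thus find $\psi_\mu\in\CC_S$ with
\[
\|(K_A+H_f+\mu N+1)\psi_\mu-\eta\|\le\mu .
\]
By \eqref{eq:HfS}, $\|(H_f+\mu N+1)\psi_\mu\|\le C_0(\|\eta\|+1)$. Hence $\psi_\mu$, $H_f\psi_\mu$ and $\mu N\psi_\mu$ are bounded uniformly in $\mu$, and then so is $K_A\psi_\mu$. Along some sequence $\mu\downarrow0$ all four converge weakly. Testing against vectors in $D(N)$ shows that the limit of $\mu N\psi_\mu$ is zero.

Let $\psi$ be the weak limit of $\psi_\mu$. Graphs of closed operators are weakly closed. Therefore $\psi\in D(K_A)\cap D(H_f)\cap D(T_A)$ and
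\[
(T_A+1)\psi=(K_A+H_f+1)\psi=\eta .
\]
Since $\eta$ was arbitrary, $T_A\subset K_A+H_f$. The right side is symmetric and $T_A$ is self-adjoint, so they are equal. We have also shown that the graph of $T_A\upharpoonright\CC_S$ is weakly dense in the graph of $T_A$. Being a subspace, it is norm dense. \qed

\section*{Appendix}

\noindent{\it Proof of Lemma \ref{lem:fock}.}
Write $a=a(h)$. Part (a) follows from $\|a^*\xi\|^2=\|a\xi\|^2+\|h\|^2\|\xi\|^2$. For (b), insert $1=\omega^{-1/2}\omega^{1/2}$ in \eqref{eq:a} and use the Cauchy-Schwarz inequality. This gives $\|a\xi\|\le\kappa\|\Theta\xi\|$. The same argument in two variables gives $\|a^2\xi\|\le y:=\kappa^2\|H_f\xi\|$. With $z:=\|h\|^2\|\xi\|$ we have $\|h\|^2\|a\xi\|^2\le yz$. By the commutation relations,
\begin{align*}
\|a^*a\xi\|^2&=\|a^2\xi\|^2+\|h\|^2\|a\xi\|^2\le(y+z/2)^2,\\
\|(a^*)^2\xi\|^2&=\|a^2\xi\|^2+4\|h\|^2\|a\xi\|^2+2z^2\le(y+2z)^2 .
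\end{align*}
Since $2\phi(h)^2=a^2+(a^*)^2+2a^*a+\|h\|^2$, we get $\|\phi(h)^2\xi\|\le2y+2z$. \qed

\bigskip
\noindent{\it Proof of Lemma \ref{lem:forms}.}
(a). The function $|\psi|^2$ is smooth and compactly supported, hence so is $u_\epsilon-\epsilon$. Because $\langle\psi,(\alpha_j+A_j)\psi\rangle$ is real,
\[
u_\epsilon\partial_ju_\epsilon=\re\langle\psi,\partial_j\psi\rangle=\re\langle\psi,i\Pi_j\psi\rangle .
\]
The claim follows from $|\psi|\le u_\epsilon$.

\noindent(b). Apply \eqref{eq:V} to $u_\epsilon-\epsilon\le|\psi|$ and let $\epsilon\downarrow0$. By (a) and Fatou's lemma,
\[
\|V_-^{1/2}\psi\|^2\le\beta\|\Pi\psi\|^2+\gamma\|\psi\|^2 .
\]
This gives the lower bound for $\kk$. The one for $\fs$ is the case $G=0$, $\psi=u\otimes\Omega$. If $V_-$ is omitted, each of the three forms is a finite sum of forms $\|B\,\cdot\,\|^2$ with $B$ symmetric, and is therefore closable. Subtracting a form with relative bound less than one preserves closability. \qed

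\begin{lemma}\label{lem:leibniz}
Suppose that $G$ has a divergence $F$. Then for $\eta,\psi\in\CC$,
\[
\sum_j(\pi_j\eta,a(G_j)\psi)=\sum_j(a^*(G_j)\eta,\pi_j\psi)-i(\eta,a(F)\psi).
\]
The same identity holds with both $a$ and $a^*$ replaced by $\Phi$.
\end{lemma}

\begin{proof}
The terms containing $\alpha$ cancel, so let $\alpha=0$. It suffices to take $\eta=v\otimes\zeta$ and $\psi=u\otimes\xi$. The map $\ell(h):=\langle\zeta,a(h)\xi\rangle$ is real linear and bounded on $\hh$. Hence $\sum_j\partial_j\ell(G_j)=\ell(F)$ in the sense of distributions. The difference of the two sums is
\[
i\sum_j\int\partial_j(\bar vu)\,\ell(G_j)\,dx=-i\int\bar vu\,\ell(F)\,dx=-i(\eta,a(F)\psi).
\]
For the second identity use $\ell(h)=\langle\zeta,\phi(h)\xi\rangle$.
\end{proof}

\end{document}
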